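\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\title[Generic metric has no integrals as smooth as the flow]{The geodesic flow of a generic Riemannian metric on a closed manifold has no nontrivial integrals as smooth as the flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Locally, a geodesic flow has many integrals that are as smooth as the flow itself. We prove that for a generic Riemannian metric on a closed manifold of arbitrary dimension every global integral of this smoothness is constant, whatever its dependence on the momenta. This holds in the class $C^k$ for each finite $k\ge2$, in the Gevrey classes, and in a family of larger classes that exhausts $C^\infty$. For the $C^\infty$-topology we prove that a generic metric is not Liouville integrable, by smooth integrals, on any invariant open set.
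\end{abstract}

\maketitle

\section{Introduction: definitions, results and motivation.}

Let $M$ be a closed connected manifold of dimension $n\ge2$, and let $Y=(T^*M\setminus0)/\R_+$, with the projection $\pr:Y\to M$. A Riemannian metric $g$ gives the Hamiltonian $H=|p|_g$ and identifies $Y$ with $\{H=1\}$. We write $\varphi_t$ for the geodesic flow on $Y$ and $X_g$ for its generator.

By an \emph{integral} we mean a $C^1$-function $F:Y\to\R$ with $X_gF=0$. We also view it as a function on $T^*M\setminus0$, homogeneous of degree $0$. Restricting a conserved quantity on $T^*M$ to the unit level gives an integral in this sense. The functions of $H$ give constants. A property is \emph{generic} if it holds on a countable intersection of open dense subsets of the space of metrics under consideration.

The geodesic flow of a $C^k$-metric is of class $C^{k-1}$, so every flow box carries $2n-2$ independent integrals of class $C^{k-1}$. Our first result says that globally the opposite is typical.

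\begin{theorem}\label{thm:1}
Let $2\le k<\infty$. For a generic $C^k$-smooth Riemannian metric on $M$, every integral of class $C^{k-1}$ is constant.
\end{theorem}

The same is true for infinitely smooth metrics, once the growth of derivatives is specified. Equip $M$ with a real-analytic structure, fix finite analytic atlases of $M$ and $Y$ with relatively compact charts, and let $\|D^jf\|$ be the supremum of the $j$-th differential in these charts. Call a sequence $w=(w_j)_{j\ge0}$ a \emph{weight} if $w_0=1$, the sequence $w_j/j!$ is logarithmically convex, and $w_j\ge j!^{\alpha}$ for some $\alpha>1$. The Denjoy--Carleman class $\mathcal C^w$ is the Fr\'echet space of functions (or tensors) for which
$$
\|f\|_L=\sup_{j\ge0}\frac{\|D^jf\|}{L^jw_j}<\infty\qquad\text{for every }L>0 .
$$
These classes contain bump functions, and every $C^\infty$-metric belongs to one of them.

\begin{theorem}\label{thm:2}
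Let $w$ be a weight. For a generic Riemannian metric of class $\mathcal C^w$ on $M$, every smooth integral $F$ such that
\begin{equation}\label{growth}
\|D^jF\|\le A^{j+1}w_{j+1}\qquad\text{for some $A$ and all }j\ge0
\end{equation}
is constant.
\end{theorem}

The shift of the index accounts for the derivative lost in passing from $g$ to $X_g$. For $w_j=j!^\alpha$, condition \eqref{growth} defines the usual Gevrey class $G^\alpha$. Thus a generic Gevrey metric has no nonconstant Gevrey integral of the same order, although it has many local ones.

All our perturbations are conformal, which gives the following.

\begin{cor}\label{cor:1}
Let $g_*$ be a real-analytic metric on $M$. Theorems \ref{thm:1} and \ref{thm:2} hold for generic metrics in the conformal class of $g_*$. They also hold for the natural system $\frac12|p|_{g_*}^2+V$ on a fixed energy level $E$, radially identified with $Y$, and a generic potential $V<E$.
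\end{cor}

We do not know whether a single nonconstant $C^\infty$-integral can be excluded for $C^\infty$-generic Riemannian metrics in dimension $n\ge3$; see \S\ref{sec:concl}. In this topology we rule out Liouville integrability, even on a small part of the phase space.

\begin{theorem}\label{thm:3}
A generic $C^\infty$-smooth Riemannian metric on $M$ has the following property. If $F_1=H,F_2,\dots,F_n$ are smooth Poisson commuting functions on an open subset of $T^*M\setminus0$, then no compact component of their common level set consists of regular points. In particular, if the functions are defined on all of $T^*M\setminus0$, then $dF_1\wedge\dots\wedge dF_n\equiv0$.
\end{theorem}

Our starting point is the paper of Kruglikov and Matveev \cite{KM}. They proved that a generic $C^k$-metric has no nontrivial integrals that are polynomial in momenta, or analytic in momenta across the zero section. Their result is local, and they point out that the question about smooth integrals makes sense only globally. They also show that polynomial integrals of a $C^k$-metric are of class $C^{k-1}$. So, for Riemannian metrics on closed manifolds and finite $k$, Theorem \ref{thm:1} contains their nonexistence statement and removes the restriction on the dependence on momenta.

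The expectation that a typical system has no integrals besides the energy goes back to Poincar\'e \cite{Poincare}. When \emph{arbitrary} Hamiltonian perturbations are allowed, Markus and Meyer \cite{MM} proved that integrable systems are exceptional. In the $C^2$-topology the closing lemma \cite{PR} leads to much stronger conclusions \cite{BFRV}. The absence of smooth integrals for generic contact forms is the subject of the preprint \cite{Oh}.

Such results say nothing about Riemannian metrics, which form a nowhere dense subset of these classes. The difficulty is that a change of the metric near a point affects the geodesics of all directions. Accordingly, Rifford's closing lemma for geodesic flows \cite{Rifford} concerns only the $C^1$-topology on metrics. Irie's theorem \cite{Irie} gives, for a generic metric on a surface, closed geodesics that are dense in $M$ rather than in $Y$. The results of Contreras \cite{Contreras} and Taimanov \cite{Taimanov} exclude complete systems of \emph{analytic} integrals. Arguments based on topological entropy do not carry over to smooth integrals, by the example of Bolsinov and Taimanov \cite{BT}.

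We use neither a closing lemma nor hyperbolicity. Suppose that integrals survive all small perturbations of a metric. We show first that the linearized flow must then be uniformly bounded on an open set, and second that such a bound can always be destroyed.

As in \cite{KM}, the first step compares the values of an integral on a finite family of geodesics after a local change of the metric. The family is a finite-time analogue of the stable--unstable cycles of Katok and Kononenko \cite{KK}. The second step rests on an estimate in the spirit of Newman's theorem \cite{Newman} on group actions with small orbits, and on the presence of caustics.

In \S\ref{sec:2} we derive Theorems \ref{thm:1} and \ref{thm:2} and Corollary \ref{cor:1} from the second step, stated as Proposition \ref{prop:growth}. This proposition is proved in \S\ref{sec:3}, and Theorem \ref{thm:3} in \S\ref{sec:4}. In \S\ref{sec:concl} we describe what the method gives for a single integral in the $C^\infty$-topology.

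\section{Proof of Theorems \ref{thm:1} and \ref{thm:2} and of their corollary.}\label{sec:2}

\subsection{The reduction and the trick.}

Fix $\beta>1$; for Theorem \ref{thm:2} we also require $\beta<\alpha$. We use the standard facts that $G^\beta$ contains partitions of unity and is closed under composition, inversion of maps and solving ODEs \cite{Komatsu1,Komatsu2}. Metrics of class $G^\beta$ are dense in $C^k$ and in $\mathcal C^w$, by convolution in charts with a $G^\beta$-kernel. For $\mathcal C^w$, note that the terms of order $j\ge j_0$ in $\|f\|_L$ are at most $2^{-j_0}\|f\|_{L/2}$.

For a function $F$ on $Y$ put $F^v=H\,\partial F/\partial p$. This is a vector tangent to $M$, and $\langle p,F^v\rangle=0$. The Hamiltonian of the metric $g'=(1+u)g$ is $(1+u)^{-1/2}H$, whence
\begin{equation}\label{main}
(1+u)^{1/2}X_{g'}F=X_gF+\frac{du(F^v)}{2(1+u)} .
\end{equation}

If $F$ is a nonconstant integral, then $F^v\not\equiv0$. Otherwise $F$ would be a function on $M$ that is constant along all geodesics. Let $U$ run over a countable base of nonempty open subsets of $Y$, let $\xi$ run over a countable dense set of smooth $1$-forms on $M$, and let $A\in\mathbb N$. Denote by $\mathcal F=\mathcal F(U,\xi,A)$ the set of functions $F$ such that
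\begin{itemize}
\item $\xi(F^v)\ge1/A$ on $U$, and
\item $\|F\|_{C^{k-1}}\le A$ (for Theorem \ref{thm:1}), or \eqref{growth} holds (for Theorem \ref{thm:2}).
\end{itemize}
Here $F^v$ is computed with a fixed auxiliary metric; another metric changes it by a positive factor.

It suffices to show that the metrics with an integral in a given $\mathcal F$ are nowhere dense. Suppose that they are dense in a nonempty open set $\mathcal O$. As $\mathcal F$ is bounded in $C^1$, we get
\begin{equation}\label{robust}
\inf_{F\in\mathcal F}\ \sup_Y|X_{g'}F|=0\qquad\text{for every }g'\in\mathcal O .
\end{equation}
We shall contradict \eqref{robust} with the help of the following statement.

\begin{proposition}\label{prop:growth}
Let $g$ be a smooth metric on $M$, let $U\subset Y$ be a nonempty open set, and let $K>0$. There is a function $u\in G^\beta$ such that, for arbitrarily small $\eps>0$, the geodesic flow of $(1+\eps u)g$ satisfies $\|D\varphi_{T^\pm}(z)\|>K$ for some $z\in U$ and some $T^-<0<T^+$.
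\end{proposition}

The idea is easiest to see for $k=2$. A symplectic map of large norm strongly contracts some vector. So at $z$ there is a vector $e^+$ contracted in the future and a vector $e^-$ contracted in the past. Take the four geodesics through the vertices of a tiny parallelogram spanned by $e^+$ and $e^-$.

At time $T^+$ they form two very close pairs, and at time $T^-$ they form two other very close pairs. The alternating sum of the four values of a Lipschitz function is therefore negligible at both ends. On the other hand, by \eqref{main}, a perturbation near time $0$ changes this sum by a definite amount. For higher smoothness we replace the parallelogram by a grid.

\subsection{The grid of geodesics.}\label{sec:grid}

Choose $g_0\in\mathcal O$ of class $G^\beta$, and apply Proposition \ref{prop:growth} to an open set with closure in $U$. We obtain $G^\beta$-metrics $g_\nu$ conformal to $g_0$, which tend to $g_0$ both in the given topology and in $C^\infty$, points $z_\nu$, and times $T_\nu^\pm\to\pm\infty$ with $\|D\varphi_{T_\nu^\pm}(z_\nu)\|\to\infty$. Let $\gamma_\nu$ be the $g_\nu$-geodesic defined by $z_\nu$.

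The flow preserves the canonical contact form $\lambda$ and acts symplectically on $\ker\lambda$, whose vectors correspond to normal Jacobi fields. Hence there are unit vectors $e_\nu^\pm\in\ker\lambda$ at $z_\nu$ with
\begin{equation}\label{contract}
|D\varphi_{T_\nu^\pm}e_\nu^\pm|\to0 .
\end{equation}
Passing to a subsequence, we may assume that $z_\nu\to z\in U$, and that the corresponding Jacobi fields $J_\nu^\pm$ tend to nontrivial normal Jacobi fields $J^\pm$ along the limit geodesic $\gamma$. After a small shift of the time origin, $J^\pm(0)\ne0$.

A segment of a nonclosed geodesic, or one period of a closed one, has finitely many self-intersections. So, after a further shift tending to zero, $\gamma_\nu(0)$ is not a self-intersection of $\gamma_\nu|_{[T_\nu^-,T_\nu^+]}$ (or of one period, if $\gamma_\nu$ is closed).

In the rest of this section $c$ and $C$ denote positive constants independent of $\nu$, of $F\in\mathcal F$, and of the parameters $m,\Lambda,\eps$ introduced below. The constants $c_\nu$ and $C_\nu$ may also depend on $\nu$.

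Let $p$ be the unit covector representing $z$. The covector $\xi-\xi(\dot\gamma(0))p$ annihilates $\dot\gamma(0)$, and it agrees with $\xi$ on $F^v(z)$. Perturb it slightly, within the annihilator of $\dot\gamma(0)$, to a covector $\xi_*$ that is nonzero on both vectors $J^\pm(0)$. The Fermi coordinates along $\gamma_\nu$ provide two $G^\beta$-functions $\tau$ and $y$ near $\gamma_\nu([-t_0,t_0])$, bounded in $C^2$ uniformly in $\nu$, such that
$$
\tau(\gamma_\nu(t))=t,\qquad y(\gamma_\nu(t))=0,\qquad dy(\gamma_\nu(0))\to\xi_* .
$$
Here $t_0<1/2$ does not depend on $\nu$. If it is small and $\nu$ is large, then
\begin{equation}\label{positive}
c\le dy(F^v)\le C\qquad\text{near }\{\varphi_tz_\nu:|t|\le t_0\},\text{ for all }F\in\mathcal F .
\end{equation}
Indeed, at each point $F^v$ is bounded and is annihilated by the covector representing that point.

Suppose $\gamma_\nu$ is closed. Take $u=\eps by$, where $b\ge0$ is a $G^\beta$-bump with small support around $\gamma_\nu(0)$, and $\eps>0$ is so small that $g'=(1+u)g_\nu\in\mathcal O$. Integrating \eqref{main} over one period gives $\oint X_{g'}F\,dt\ge c_\nu\eps$ for all $F\in\mathcal F$, contrary to \eqref{robust}. So $\gamma_\nu$ is not closed.

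Rescale $e_\nu^\pm$ so that $dy(J_\nu^\pm(0))=\pi$. These vectors remain bounded, and \eqref{contract} still holds. In a chart of $Y$ put
$$
z(s)=z_\nu+s_+e_\nu^++s_-e_\nu^-,\qquad s=(s_+,s_-) .
$$
For small $s$ and $|t|\le t_0$, along the geodesic $\pr\varphi_tz(s)$ we have
\begin{equation}\label{phase}
y=\pi(s_++s_-)+O(|s||\tau|+|s|^2),
\end{equation}
uniformly in $\nu$, and we can use $\tau$ as a parameter on it.

Choose a $G^\beta$-function $b$, $0\le b\le1$, supported in the domain of $(\tau,y)$ within $\{|\tau|<t_0\}$, with two properties:
\begin{itemize}
\item its support misses $\gamma_\nu\bigl([T_\nu^-,T_\nu^+]\setminus(-t_0,t_0)\bigr)$;
\item $b=1$ near $\gamma_\nu(\Sigma)$, where $\Sigma\subset[-t_0/2,t_0/2]$ is a compact set that fills at least half of every interval $[-a,a]$ with $a\le t_0/2$.
\end{itemize}
This is possible because only finitely many nonzero times have to be avoided. Our perturbation is
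\begin{equation}\label{pert}
u=\eps\,b\,\cos^{2q}(\tau)\,\sin(\Lambda y),\qquad q=q_0m,
\end{equation}
where $m,q_0\in\mathbb N$, $\eps>0$ and $\Lambda>0$.

For a function $f(s)$ consider the mixed difference of order $m$ in each variable:
$$
\mathcal Df=4^{-m}\sum_{i,l=0}^m(-1)^{i+l}\binom mi\binom ml f\Bigl(\frac{i-\lfloor m/2\rfloor}\Lambda,\frac{l-\lfloor m/2\rfloor}\Lambda\Bigr).
$$
Equivalently, $\mathcal Df=\mathbb E\bigl[(-1)^{N_++N_-}f(N/\Lambda)\bigr]$, where $N=(N_+,N_-)$ is a pair of independent shifted binomial variables. They satisfy $\mathbb E|N|^2\le Cm$ and $\mathbb E|N|^4\le Cm^2$. Given $F$, put $f_\pm(s)=F(\varphi_{T_\nu^\pm}z(s))$, where $\varphi_t$ is the flow of the \emph{unperturbed} metric $g_\nu$.

\begin{lemma}\label{lem:lower}
One can choose $q_0$, independent of $\nu$, so that the following holds. If $\eps$ and $m/\Lambda$ are sufficiently small (depending on $\nu$) and $(1+u)g_\nu\in\mathcal O$, then there is $F\in\mathcal F$ with
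$$
|\mathcal Df_+|+|\mathcal Df_-|\ge c\,\eps\Lambda/\sqrt m .
$$
\end{lemma}

\begin{proof}
Integrate \eqref{main} along $\varphi_tz(s)$. By \eqref{robust}, we can choose $F\in\mathcal F$ so that $2(f_--f_+)$ is uniformly as close as we wish to
$$
I(s)=\int_{T_\nu^-}^{T_\nu^+}\frac{du(F^v)}{1+u}\,dt .
$$
For small $s$ only the times $|t|<t_0$ contribute. The function $\cos^{2q}\tau$ has total variation at most $2$ there, so
$$
I(s)=\eps\Lambda\int\sigma\,b\,\cos^{2q}(\tau)\cos(\Lambda y)\,d\tau+O(C_\nu\eps),
$$
where $c\le\sigma\le C$ by \eqref{positive}. At $s=N/\Lambda$, formula \eqref{phase} gives
$$
(-1)^{N_++N_-}\cos(\Lambda y)\ge1-C\bigl(|N|^2\tau^2+|N|^4\Lambda^{-2}\bigr).
$$
The choice of $\Sigma$ implies $\int b\cos^{2q}\tau\,d\tau\ge cq^{-1/2}$. Over $|\tau|\le1$ the integrals of $\cos^{2q}\tau$ and of $\tau^2\cos^{2q}\tau$ are at most $Cq^{-1/2}$ and $Cq^{-3/2}$. Therefore
$$
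\mathcal DI\ge\eps\Lambda q^{-1/2}\bigl(c-C/q_0-Cm^2/\Lambda^2\bigr)-C_\nu\eps .
$$
Now take $q_0$ large and then $m/\Lambda$ small.
\end{proof}

It remains to bound $\mathcal Df_\pm$ from above. By \eqref{contract}, there are numbers $\kappa_\nu>0$ with $\kappa_\nu\to0$ such that, for $s$ in a neighborhood of $0$ depending on $\nu$, the curves $s_\pm\mapsto\varphi_{T_\nu^\pm}z(s)$ have speed at most $\kappa_\nu$ in the charts.

\subsection{Proof of Theorem \ref{thm:1}.}

Take $m=k-1$ and $\eps=\delta\Lambda^{-k}$. Then $\|ug_\nu\|_{C^k}\le\delta(C+C_\nu/\Lambda)$. So we can fix $\delta>0$ such that $(1+u)g_\nu\in\mathcal O$ whenever $\nu$ is large and $\Lambda$ is large depending on $\nu$.

By the chain rule, $\partial_{s_+}^mf_+=R_0+R_1$, where $|R_0|\le C\kappa_\nu^m$ and $R_1$ involves only derivatives of $F$ of order less than $m$. Hence $R_1$ is $C_\nu$-Lipschitz. The $m$-th difference in $s_+$ is $\Lambda^{-m}$ times an average of $\partial_{s_+}^mf_+$. The difference in $s_-$ then reduces the contribution of $R_1$ by a factor $1/\Lambda$. The same argument, with $s_+$ and $s_-$ exchanged, applies to $f_-$. Thus
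$$
|\mathcal Df_\pm|\le\Lambda^{-m}\bigl(C\kappa_\nu^m+C_\nu/\Lambda\bigr).
$$
Lemma \ref{lem:lower} gives $c\delta\le C\kappa_\nu^m+C_\nu/\Lambda$. Letting $\Lambda\to\infty$ and then $\nu\to\infty$, we arrive at a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:2}.}

We need to know that composition with a $G^\beta$-map affects the exponential rate of growth of derivatives only through the first derivative of that map.

\begin{lemma}\label{lem:comp}
Let $v_j=w_j$ for all $j$, or $v_j=w_{j+1}$ for all $j$. Suppose that $\|D^jf\|\le B\ell^jv_j$ for $j\ge0$, and that a map $\Gamma$ satisfies $\|D\Gamma\|\le\kappa$ and $\|D^j\Gamma\|\le R^jj!^\beta$ for $j\ge2$. Then
$$
\|D^j(f\circ\Gamma)\|\le C'B(2\kappa\ell)^jv_j ,
$$
where $C'$ does not depend on $j$, $f$ and $B$.
\end{lemma}

\begin{proof}
For a suitable $R_1$ we have $\|D^j\Gamma\|/j!\le\kappa R_1^{j-1}(j-1)!^{\beta-1}$ for all $j\ge1$. The Fa\`a di Bruno formula gives, for $j\ge1$,
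$$
\frac{\|D^j(f\circ\Gamma)\|}{j!}\le B\sum_{i=1}^j\binom{j-1}{i-1}\frac{v_i}{i!}(\kappa\ell)^iR_1^{j-i}(j-i)!^{\beta-1} .
$$
Since $\beta<\alpha$, we have $R_1^aa!^{\beta-1}\le C'(\kappa\ell)^aa!^{\alpha-1}$ for all $a\ge0$. The definition of a weight implies $\frac{v_i}{i!}(j-i)!^{\alpha-1}\le\frac{v_j}{j!}$. Summing over $i$ finishes the proof.
\end{proof}

There are $L,\delta>0$ such that, for all large $\nu$, the set $\mathcal O$ contains the $\|\cdot\|_L$-ball of radius $\delta$ around $g_\nu$. If $2q\le\Lambda$, the function $\Theta(\tau,y)=\cos^{2q}(\tau)\sin(\Lambda y)$ satisfies $\|D^j\Theta\|\le(2\Lambda)^j$. Hence, for any $\ell>0$,
$$
\|D^j\Theta\|\le B\ell^jw_j,\qquad\text{where}\quad B=\sup_i\frac{(2\Lambda/\ell)^i}{w_i}.
$$
The first derivatives of $\tau$ and $y$ are bounded uniformly in $\nu$. So Lemma \ref{lem:comp} and the Leibniz rule, in the form $\|f_1f_2\|_L\le\|f_1\|_{L/2}\|f_2\|_{L/2}$, show that
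$$
\|ug_\nu\|_L\le C_\nu\eps B
$$
for a suitable $\ell>0$ \emph{independent of $\nu$}.

Now let $m\to\infty$, and define $\Lambda$ by $2\Lambda/\ell=w_{m+1}/w_m$. By logarithmic convexity, $B=(2\Lambda/\ell)^{m+1}/w_{m+1}$ and $2\Lambda/\ell\ge w_m^{1/m}\ge(m/e)^\alpha$. In particular $m/\Lambda\to0$, so $2q\le\Lambda$ for large $m$, and $B\to\infty$. With $\eps=\delta/(2C_\nu B)$, Lemma \ref{lem:lower} applies and gives
$$
|\mathcal Df_+|+|\mathcal Df_-|\ge c_\nu\,m^{-1/2}(\ell/2)^m\,w_{m+1}\Lambda^{-m}.
$$
On the other hand, \eqref{growth} and Lemma \ref{lem:comp} yield
$$
|\mathcal Df_\pm|\le(2\Lambda)^{-m}\sup|\partial_{s_\pm}^mf_\pm|\le C_\nu(A\kappa_\nu)^m\,w_{m+1}\Lambda^{-m}.
$$
If $\nu$ is so large that $A\kappa_\nu<\ell/2$, the two estimates are incompatible for large $m$. \qed

\subsection{Proof of Corollary \ref{cor:1}.}

Conformal factors of class $G^\beta$ are dense, and all metrics used above are conformal to $g_0$. So the proofs work inside the conformal class of $g_*$. By the Maupertuis principle, the trajectories of the natural system on the level $E$ are reparameterized geodesics of $2(E-V)g_*$. \qed

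\section{Proof of Proposition \ref{prop:growth}.}\label{sec:3}

Suppose that the proposition is false. Write $\varphi_t^\eps$ for the flow of $(1+\eps u)g$. Then for every $u\in G^\beta$ and all small $\eps\ge0$, each point of $U$ satisfies $\|D\varphi_t^\eps\|\le K$ either for all $t\ge0$ or for all $t\le0$.

Since the flow preserves a contact form, $\|(D\varphi_t^\eps)^{-1}\|\le C\|D\varphi_t^\eps\|$. By Poincar\'e recurrence, almost every point of the first kind has points of the same kind arbitrarily far in its past. At such a point the cocycle identity gives $\|D\varphi_t^\eps\|\le CK^2$ for all $t\in\R$. Points of the second kind are treated in the same way. By continuity,
\begin{equation}\label{bounded}
\|(D\varphi_t^\eps(z))^{\pm1}\|\le C\qquad\text{for all }z\in U,\ t\in\R\text{ and }0\le\eps<\eps(u).
\end{equation}
Throughout this section, $C$ does not depend on $u$.

Let $U_0$ be a small ball with closure in $U$, and let $W=\bigcup_t\varphi_t(U_0)$. By \eqref{bounded}, the derivatives $D\varphi_t$ are uniformly bounded on a neighborhood of $\overline W$, so the maps $\varphi_t|_{\overline W}$ are uniformly Lipschitz. Their closure in the uniform topology is a compact abelian group $G$. For the same reason, the orbits through a compact subset of $W$ stay in a compact subset of $W$. The time averages of $u\circ\pr$ converge uniformly on $\overline W$ to the $G$-average $\bar u$, which is Lipschitz if $u$ is.

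\subsection{Time averages have bounded density.}

\begin{lemma}\label{lem:density}
After shrinking $U_0$, we have $\sup_W|\bar u|\le C\int_M|u|$ for all continuous $u$.
\end{lemma}

\begin{proof}
We may assume that $u\in G^\beta$ and $\eta:=\int_M|u|>0$. Extend the flows homogeneously to $T^*M\setminus0$, with the symplectic form $\omega$ and the convention $\iota_{X_f}\omega=df$. Fix a relatively compact ball $B$ in a Darboux chart, lying over $U_0$. The bound \eqref{bounded} holds on $B$.

The Hamiltonian of $(1+\eps u)g$ is $H+\eps h_\eps$, where $h_\eps\to-\frac12uH$ and $|h_\eps|\le|u|H$. Put $f=-\frac12\bar uH$, so that $\|f\|_{L^1(B)}\le C\eta$. Fix $0<\theta<1$ and a ball $B_\rho=B(z_0,\rho)$ with $B(z_0,2\rho)\subset B$, and take $z_0$ as the origin.

\emph{Step 1: the averaged flow has small orbits for a long time.} The maps $Q_s=\varphi_{-s/\eps}^\eps\circ\varphi_{s/\eps}$ satisfy
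\begin{equation}\label{transport}
\partial_sQ_s=-DQ_s\,X_{h^s},\qquad h^s=h_\eps\circ\varphi_{s/\eps}.
\end{equation}
We have $\|h^s\|_{L^1(B)}\le C\eta$, and $dh^s$ is bounded on $B$ uniformly in $s$ and $\eps$. As long as $Q_s(B_\rho)\subset B$, we have $\|DQ_s\|\le C$ on $B_\rho$ by \eqref{bounded}.

Pair \eqref{transport} with a bump of total mass one supported in a ball of radius $r$ inside $B_\rho$, and integrate by parts so that $h^s$ is not differentiated. Together with the Lipschitz bound this gives
$$
\sup_{B_\rho}|Q_s(z)-z|\le Cr+Cs\eta\,r^{-2n-1}.
$$
Let $r$ be a small multiple of $\theta\rho$. By continuity in $s$, there is $c_\theta>0$ such that
$$
\sup_{B_\rho}|Q_s(z)-z|\le\theta\rho\qquad\text{for }0\le s\le S:=c_\theta\rho^{2n+2}/\eta .
$$

As $\eps\to0$ along a subsequence, these maps converge uniformly on $[0,S]\times B_\rho$ to a Lipschitz map. We keep the notation $Q_s$ for the limit; it satisfies the same bounds. It is symplectic almost everywhere, by the weak continuity of $Q_s^*\omega$. The gradients of $h^s$ converge weakly, in the variables $(s,z)$, to the gradient of $f$. Writing \eqref{transport} in divergence form and passing to the limit, we get $\partial_sQ_s=-DQ_s\,X_f$.

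\emph{Step 2: an Euler identity for $f$.} We have $\omega(dQ_s,\partial_sQ_s)=df$. The Stokes formula for the Lipschitz map $(s,z)\mapsto Q_s(z)$ therefore gives
$$
d\int_0^S\tfrac12\omega(Q_s,\partial_sQ_s)\,ds=S\,df+\Bigl[\tfrac12\omega(Q_s,dQ_s)\Bigr]_{s=0}^{s=S}.
$$
The last term is $O(\rho)$. Also, $\int_0^S\omega(z,\partial_sQ_s)\,ds=O(\rho^2)$. Hence, for some constant $a$ and almost everywhere in $B_\rho$,
\begin{equation}\label{euler}
|df(Z)-(f-a)|\le C\rho^2/S,\qquad Z=\frac1{2S}\int_0^S(DQ_s)^{-1}\bigl(Q_s(z)-z\bigr)\,ds .
\end{equation}
Clearly $|Z|\le C\theta\rho$. The columns of $(DQ_s)^{-1}$ are Hamiltonian vector fields of linear functions of $Q_s$, so they are divergence free. Consequently $|\operatorname{div}Z|\le C$.

\emph{Step 3: the estimate.} Put $v=\max(|f-a|-C\rho^2/S,\,0)$, with $C$ from \eqref{euler}, and $\zeta=1-|z|/\rho$. By \eqref{euler}, $jv^j\le d(v^j)(Z)$ for every integer $j\ge2$. Multiply by $\zeta^j$ and integrate by parts over $B_\rho$:
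$$
(j-C)\int(\zeta v)^j\le Cj\theta\,\sup v\int(\zeta v)^{j-1}.
$$
Letting $j\to\infty$ gives $\sup\zeta v\le C\theta\sup v$. For small $\theta$ it follows that the oscillation of $f$ on $B_{\rho/2}$ is at most $C\theta\sup_{B_\rho}|f|+C\rho^2/S$. Since $\|f\|_{L^1(B)}\le C\eta$, we obtain
$$
|f(z_0)|\le C\theta\sup_{B_\rho}|f|+C_\theta\,\eta\rho^{-2n},
$$
where $C$ does not depend on $\theta$.

Let $d(z)$ be the distance to $\partial B$. Choose $z_0$ to maximize $d^{2n}|f|$, and take $\rho=d(z_0)/2$. Then $\sup_{B_\rho}|f|\le4^n|f(z_0)|$. With $\theta$ small and fixed, we conclude that $d^{2n}|f|\le C\eta$ on $B$. Thus $|\bar u|\le C\eta$ on an open subset of $U_0$ that does not depend on $u$, and $\bar u$ is constant along orbits.
\end{proof}

\subsection{Orbit closures are isotropic.}

Let $r\ge0$ be the largest number for which there are flow-invariant Lipschitz functions $f_1,\dots,f_r$ on $\overline W$ such that $\Omega=df_1\wedge\dots\wedge df_r$ is nonzero on a subset of $W$ of positive measure. For $r=0$ put $\Omega=1$. By maximality, $df\wedge\Omega=0$ almost everywhere for every invariant Lipschitz function $f$.

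\begin{lemma}\label{lem:iso}
We have $d\lambda\wedge\Omega=0$ almost everywhere in $W$.
\end{lemma}

\begin{proof}
We may assume that $l=2n-3-r$ is nonnegative. We must show that
$$
P=\int_W\psi_0\,d\psi_1\wedge\dots\wedge d\psi_l\wedge d\lambda\wedge\Omega
$$
vanishes for all Lipschitz functions $\psi_i$, where $\psi_0$ has compact support in $W$.

Convolve the $\psi_i$ over $G$ with nonnegative trigonometric polynomials forming an approximate identity. The results converge uniformly and have bounded Lipschitz constants, so the corresponding values of $P$ converge. Thus we may assume that the $\psi_i$ are complex Lipschitz eigenfunctions, $\psi_i\circ\varphi_t=e^{\sqrt{-1}\,a_it}\psi_i$.

The forms $d\lambda$ and $\Omega$ are invariant, so $P=0$ unless $\sum a_i=0$. In the latter case the product $\psi_0\cdots\psi_l$ is invariant, whence $d(\psi_0\cdots\psi_l)\wedge\Omega=0$. Take the exterior product with $d\psi_1\wedge\dots\wedge d\psi_l$, and recall that $d\psi_i=0$ almost everywhere on $\{\psi_i=0\}$. We get $d\psi_0\wedge\dots\wedge d\psi_l\wedge\Omega=0$ almost everywhere. By the Stokes formula,
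$$
P=\pm\int_Wd\psi_0\wedge\dots\wedge d\psi_l\wedge\lambda\wedge\Omega=0 .\qedhere
$$
\end{proof}

\subsection{End of the proof.}

Put $f=(f_1,\dots,f_r)$. Let $W_0\subset W$ be the invariant set where $f$ is differentiable and has rank $r$, and put $E=\ker df$ there. By Lemma \ref{lem:iso}, $d\lambda|_E=0$ almost everywhere in $W_0$. Hence $\dim E\le n$, that is, $r\ge n-1$.

By the coarea formula, the image of the Liouville measure $\vol|_{W_0}$ under $f$ is absolutely continuous. So there is an invariant subset $W_1\subset W_0$ of positive measure such that $f_*(\vol|_{W_1})$ has bounded density. For continuous nonnegative $u$ and $\chi$, Lemma \ref{lem:density} gives
$$
\int_{W_1}(u\circ\pr)\,\chi(f)=\int_{W_1}\bar u\,\chi(f)\le C\int_Mu\int_{\R^r}\chi .
$$
Thus the Lipschitz map $(\pr,f):W\to M\times\R^r$ sends $\vol|_{W_1}$ to a measure with bounded density. This forces $n+r\le2n-1$, so $r=n-1$. By the area formula, the absolute value of the Jacobian of $(\pr,f)$ is at least $1/C$ almost everywhere on $W_1$.

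By Fubini's theorem we can choose $z\in W_1$ such that $d\lambda|_E=0$ at $z$ and the bound for the Jacobian holds at $\varphi_tz$ for almost all $t$. Since $df\circ D\varphi_t=df$, the Jacobian is continuous along the orbit, and the bound holds for all $t$. Therefore $d\pr|_E$ has a uniformly bounded inverse along the orbit.

The invariant subspace $E\cap\ker\lambda$ is Lagrangian in $\ker\lambda$. In a parallel normal frame it defines a matrix solution $J(t)$ of the Jacobi equation, with $J^TJ'$ symmetric. By \eqref{bounded} and the previous paragraph, $J$ and $J^{-1}$ are bounded. The classical formula
$$
\tilde J(t)=J(t)\int_0^t\bigl(J^TJ\bigr)^{-1}(s)\,ds
$$
gives a second solution, and its norm grows linearly in $t$. This contradicts \eqref{bounded}. \qed

\section{Proof of Theorem \ref{thm:3}.}\label{sec:4}

The metrics for which $\|D\varphi_t\|\le K$ on a given open set, for all $t$, form a closed set. By Proposition \ref{prop:growth}, this set has empty interior. So for a generic smooth metric the linearized flow is unbounded on every nonempty open subset of $Y$.

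We need one more generic property. It is a version of Poincar\'e's obstruction at resonances \cite{Poincare}.

\begin{lemma}\label{lem:measure}
For a generic smooth metric, $\int du(F^v)\,d\mu=0$ for every $C^1$-integral $F$, every invariant probability measure $\mu$, and every $u\in C^\infty(M)$.
\end{lemma}

\begin{proof}
Suppose that $(g,F,\mu,u)$ violates the conclusion. Choose $\delta>0$ such that $|\int du(\tilde F^v)\,d\mu|\ge2\delta$ whenever $\|\tilde F-F\|_{C^1}\le\delta$. Integrate \eqref{main} against $\mu$, with $g'=(1+\eps u)g$. For small $\eps>0$ we get $\sup|X_{g'}\tilde F|\ge\eps\delta/4$ for all such $\tilde F$. So $g'$ has a neighborhood in which no metric has an integral $\delta$-close to $F$.

Let $\{\Phi_i\}$ be a countable dense subset of $C^1(Y)$. Let $\mathcal B_{i,j}$ consist of the metrics with a violating integral $F$ for which $\|F-\Phi_i\|_{C^1}<1/j$ and one can take $\delta>2/j$. These sets cover all exceptional metrics. If $\mathcal B_{i,j}$ were dense in an open set, the previous paragraph, applied to a member of $\mathcal B_{i,j}$ in that open set, would give a contradiction.
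\end{proof}

Let $g$ have both generic properties, and suppose there is a compact regular component as in Theorem \ref{thm:3}. By the Liouville--Arnold theorem \cite{Arnold}, it has a neighborhood with action-angle coordinates $(\vartheta,I)\in\mathbb T^n\times B$, where $B$ is a ball and $H=h(I)$. Note that $\nabla h\ne0$.

Suppose first that the direction of $\nabla h$ is constant. Then $h$ is a function of one linear form in $I$, so the frequency vector is constant on each energy level. The linearized flow is then bounded on an open subset of $Y$, which we have excluded.

Otherwise some primitive integer vector $l$ has scalar products of both signs with $\nabla h$. So $l\cdot\nabla h(I_0)=0$ for some $I_0\in B$. After a dilation, the torus $T=\{I=I_0\}$ lies in $\{H=1\}$. Using a cutoff that depends only on $I$, we get a smooth integral $F$ on $Y$ which equals $l\cdot I$ near $T$.

The vector $F^v$ is the projection of the Hamiltonian field $X_F$. On $T$ we have $X_F=l\cdot\partial_\vartheta+aX_g$ for some function $a$. Since $X_F$ commutes with $X_g$, this function is constant along orbits.

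The Haar measures $\mu_c$ on the subtori $T_c=\{l\cdot\vartheta=c\}$ of $T$ are invariant, and the term $aX_g$ does not contribute to $\int du(F^v)\,d\mu_c$. Lemma \ref{lem:measure} therefore says that $\int u\circ\pr\,d\mu_c$ is independent of $c$, for every $u$. Hence $\pr(T)=\pr(T_0)$, and this set has measure zero in $M$.

But $T$ is an invariant Lagrangian submanifold, and along a geodesic its tangent space meets the vertical subspace only at isolated times; see \cite[Chapter 2]{Paternain}. So $\pr|_T$ has regular points, a contradiction.

Finally, suppose that the $F_i$ are globally defined and independent at some point. By Sard's theorem they have a nonempty regular common level. It is compact, because the levels of $H$ are, so the first part of the theorem applies. \qed

\section{Conclusion: a single integral in the $C^\infty$-topology.}\label{sec:concl}

For $n=2$, Theorem \ref{thm:3} excludes all nonconstant smooth integrals. For $n\ge3$ our method shows that such an integral of a generic smooth metric, if it exists, cannot obey prescribed tame estimates in terms of the metric.

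\begin{proposition}
Let $(A_j)$ be an arbitrary sequence of positive numbers. A generic $C^\infty$-smooth Riemannian metric $g$ on $M$ has no nonconstant smooth integral $F$ such that $\|F\|_{C^j}\le A_j\|g\|_{C^{j+1}}$ for all sufficiently large $j$.
\end{proposition}

\begin{proof}
Fix $U,\xi,A$ and $j_0$. Consider the metrics with an integral that satisfies $\xi(F^v)\ge1/A$ on $U$ and obeys the stated inequalities for $j\ge j_0$. Suppose they are dense in a nonempty open set. This set contains a $C^k$-ball of smooth metrics for some $k>j_0+1$, and on that ball the integrals are bounded in $C^{k-1}$. All metrics used in the proof of Theorem \ref{thm:1} are smooth, so that proof gives a contradiction.
\end{proof}

Without such estimates, the Baire argument bounds the integrals in $C^{k-1}$ only on a $C^r$-ball of metrics, where $r$ may be much larger than $k$. The grid of \S\ref{sec:grid} gains an arbitrarily large constant factor in the frequency $\Lambda$, whereas one would now need to gain an arbitrarily large power of $\Lambda$.

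The real-analytic case is not covered either, because we use bump functions and the inequality $\alpha>1$. For $n\ge3$, this paper therefore leaves open the generic absence of a single integral on the unit bundle in the $C^\infty$ and in the analytic category. Metrics of indefinite signature would also need a different argument, since \S\ref{sec:3} relies on recurrence on a compact energy level.

\end{document}
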